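\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mix}{\mathrm{mix}}

\begin{document}

\title[Least denominators for trace rings]{Least denominators of Poincar\'e series of trace rings of generic matrices}
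\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariants of $k$ matrices of size $n$ under simultaneous conjugation form the pure trace ring. Its Poincar\'e series is a rational function whose least denominator has been known only for small $n$. Our first main result determines the least denominator of the multigraded series for every $n$ and every $k\ge 2n-3$: the exponents are maxima of explicit quadratic forms. Our second main result does the same for the one-variable series, for every $n$ and every $k\not\equiv2 \pmod 4$. We deduce that the formula conjectured by Berele (2022) is true for $n\le8$ and false for all $n\ge9$, $k\ge3$, and that his conjecture for the mixed trace ring is false too. The proofs adapt the argument by which Higashitani-Tran-Yoshinaga excluded period collapse for central arrangements: the layers of a toric arrangement cannot cancel if they all contribute with the same sign.
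\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n,k\ge2$, and let $\GL_n(\C)$ act on $k$-tuples of $n\times n$ matrices by simultaneous conjugation. The invariant polynomials form the \emph{pure trace ring}, and the equivariant matrix-valued polynomials form the \emph{mixed trace ring} \cite{P76}. Both rings are graded by the degrees in the $k$ matrices. We denote their Poincar\'e series by $P_{n,k}(t_1,\dots,t_k)$ and $P^{\mix}_{n,k}(t_1,\dots,t_k)$, and call this the \emph{multigraded case}. Setting every $t_a$ equal to $t$ gives the \emph{one-variable case}. All these series are rational functions. The denominator of a rational function in lowest terms, taken up to a constant factor, is its \emph{least denominator}.

The computation of these series goes back to Formanek \cite{F84} and Teranishi \cite{T86}. Van den Bergh \cite{V91} gave rational forms for all $n$ and $k$, in general not in lowest terms. In the multigraded case, Berele-Stembridge \cite{BS99} found denominators for $n\le4$ and proved them to be least for $n\le3$. Djokovi\'c \cite{Dj07} obtained the series for $k=2$ and $n\le6$ by computer, and the one-variable pure series for $k=2$, $n=7$ appears in \cite{KW20}. Berele \cite{B22} found the one-variable least denominators for $n=2$, and denominators for $n=3$ whose minimality he left open. He conjectured \cite[Conjecture 1]{B22} that the least denominator of $P_{n,k}(t)$ is always $\prod_{r=1}^n\Phi_r(t)^{b_r}$, where $\Phi_r$ is the $r$-th cyclotomic polynomial and
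\begin{equation}\label{eq:berele}
b_r=(k-1)\Big(n-1+2\sum_{1\le j\le n/r}(n-jr)\Big)+
\begin{cases}k&\text{if } r\mid n,\\0&\text{otherwise.}\end{cases}
\end{equation}
His Conjecture 2 predicts the same exponents for $P^{\mix}_{n,k}(t)$, lowered by $2$ when $r>1$ divides $n$.

Upper bounds for the order of a pole come from dimensions of fixed loci, as in Derksen's theory of universal denominators \cite{D05}. The difficulty is to show that nothing cancels. Higashitani-Tran-Yoshinaga \cite[Theorem 1.2 and \S6]{HTY21} overcame a difficulty of this kind when they proved that the lcm period of a central integral arrangement is the minimum period of its characteristic quasi-polynomial. They write each coefficient as a sum over the layers of a toric arrangement that contain suitable torsion points, and use the fact that all the terms have one sign. We carry this idea over to trace rings. The leading coefficient at a pole is again a sum over layers. Its terms are now complex numbers, and we look for a point of the polar locus at which their arguments agree.

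To state the results, consider a quiver and a \emph{dimension vector} $d$, that is, a nonzero finitely supported function from the vertices to $\Z_{\ge0}$. Put $|d|:=\sum_vd(v)$ and
\[
d^+(v):=\sum_{v\to u}d(u),\qquad d^-(v):=\sum_{u\to v}d(u),\qquad
p(d):=1+\sum_vd(v)\big(d^+(v)-d(v)\big),
\]
where the first two sums run over arrows. We call $d$ \emph{admissible} if $d\le d^+$ and $d\le d^-$ everywhere, the full subquiver on the support of $d$ is strongly connected, and $d\le1$ in case this subquiver is a single oriented cycle.

Let $0\ne\beta\in\Z_{\ge0}^k$ and $|\beta|:=\sum_a\beta_a$. Write $\beta=r\alpha$ with $r=\gcd(\beta_1,\dots,\beta_k)$, and set $\Phi_\beta:=\Phi_r(t_1^{\alpha_1}\cdots t_k^{\alpha_k})$. Let $Q_\beta$ be the quiver on $\Z^k/\Z\beta$ with arrows $v\to v+\mathbf e_a$ for $a\in\supp\beta$, where the $\mathbf e_a$ are the standard basis vectors. If $\#\supp\beta\ge2$ and $|\beta|\le n$, define
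\[
E_n(\beta):=\max\{p(d): d\text{ is admissible for }Q_\beta,\ |d|=n\}.
\]
Up to translation, only finitely many $d$ occur here.

\begin{theorem}\label{thm:multi}
The polynomial
\[
D_{n,k}:=\prod_{a=1}^k\prod_{i=1}^n(1-t_a^i)\prod_{|\beta|\le n,\ \#\supp\beta\ge2}\Phi_\beta^{\,E_n(\beta)}
\]
is a denominator of the multigraded series $P_{n,k}$ and $P_{n,k}^{\mix}$. The exponent of $\Phi_\beta$ in the least denominator of $P_{n,k}$ equals its exponent in $D_{n,k}$ whenever $k\ge2\,\#\supp\beta-1$ or $|\beta|=n$. In particular, $D_{n,k}$ is the least denominator of $P_{n,k}$ for all $k\ge2n-3$.
\end{theorem}

In the one-variable case the quiver is a cycle with $k$-fold arrows. For $d=(d_j)_{j\in\Z/r\Z}$ put $B(d):=\sum_jd_jd_{j+1}$ and $N(d):=\sum_jd_j^2$. For $1\le r\le n$ define
\begin{equation}\label{eq:er}
e_r:=\max\big\{1+kB(d)-N(d): d\in\Z_{>0}^{\Z/r\Z},\ |d|=n,\ d_j\le kd_{j\pm1}\text{ for all }j\big\}.
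\end{equation}

\begin{theorem}\label{thm:one}
The polynomial $\prod_{r=1}^n\Phi_r(t)^{e_r}$ is a denominator of $P_{n,k}(t)$ and $P^{\mix}_{n,k}(t)$. It is the least denominator of $P_{n,k}(t)$ if $k\not\equiv2\pmod4$, and also if $k\ge n^2$.
\end{theorem}

Berele's exponent $b_r$ is the value of the form in Eq.~\eqref{eq:er} at the most evenly spread vector. That vector is optimal in all the cases computed before, but not in general.

\begin{theorem}\label{thm:berele}
Berele's Conjecture 1 is true for $n\le8$ and every $k\ge2$. His Conjectures 1 and 2 are both false whenever $n\ge9$ and $k\ge3$, and whenever $n\ge13$ and $k=2$.
\end{theorem}

We also show that the least denominators need not be products of binomials (Corollary \ref{cor:binomial}). Some cases remain open. Outside the stated ranges of $k$, and for the mixed trace ring, Theorems \ref{thm:multi} and \ref{thm:one} give only upper bounds. Conjecture 1 is left undecided for the four pairs with $k=2$ and $9\le n\le12$.

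The paper proceeds as follows. In \S\ref{sec:rec} we collect facts on trace rings and quivers. In \S\ref{sec:toric} we express the leading coefficient at a pole as a sum over layers. Theorems \ref{thm:multi} and \ref{thm:one} are proved in \S\ref{sec:multi} and \S\ref{sec:one}. In \S\ref{sec:conj} we prove Theorem \ref{thm:berele} and examine two patterns in Djokovi\'c's tables.

\section{Recollection of trace rings and quiver representations}\label{sec:rec}

Let $\TT:=(\Sone)^n$, with its normalized Haar measure, and let $\ii:=\sqrt{-1}$. For a smooth function $\psi$ on $\TT$ and $|t_1|,\dots,|t_m|<1$, set
\begin{equation}\label{eq:MW}
I_\psi(t_1,\dots,t_m):=\frac1{n!}\int_\TT\psi(z)\,
\frac{\prod_{i\ne j}(1-z_i/z_j)}{\prod_{a=1}^m\prod_{i,j}(1-t_az_i/z_j)}\,dz .
\end{equation}
For $m=k$, the Molien-Weyl formula (e.g., \cite[\S1]{B22}) reads
\[
P_{n,k}=I_1,\qquad P^{\mix}_{n,k}=I_{|\tr z|^2},\qquad\text{where }\tr z:=z_1+\dots+z_n .
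\]
The pure trace ring is finitely generated, and the mixed trace ring is a finite module over it. Hence both series have a denominator which is a product of binomials $1-t^\gamma$, and therefore of polynomials $\Phi_\beta$. Each $\Phi_\beta$ is irreducible over $\Q$, because a primitive vector belongs to a basis of $\Z^k$.

For a dimension vector $d$ of a quiver, let $\Rep(d)$ be the space of representations of dimension $d$, with its action of $\GL(d):=\prod_v\GL_{d(v)}(\C)$. Let $R_d:=\C[\Rep(d)]^{\GL(d)}$, graded by degree, and let $H_d(s)$ be its Hilbert series. There is a constant $h_d>0$ with
\begin{equation}\label{eq:hd}
H_d(s)\sim h_d(1-s)^{-\dim R_d}\qquad(s\uparrow1).
\end{equation}
We call $d$ \emph{simple} if some simple representation has dimension $d$. We write $\varepsilon_v$ for the indicator function of a vertex $v$.

\begin{theorem}[Le Bruyn-Procesi \cite{LP90}]\label{thm:LP}
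\leavevmode
\begin{itemize}
\item[(a)] The simple dimension vectors are the admissible ones and the vectors $\varepsilon_v$.
\item[(b)] The closed points of $\operatorname{Spec}R_d$ are the isomorphism classes of semisimple representations. Those whose distinct simple summands have given dimension vectors $d_1,\dots,d_l$ and given multiplicities form a stratum which, if nonempty, has dimension $\sum_ip(d_i)$.
\item[(c)] If $d$ is simple, then the simple representations are the preimage of a dense open subset of $\operatorname{Spec}R_d$, and form a principal $\GL(d)/\C^\times$-bundle over it. In particular $\dim R_d=p(d)$.
\end{itemize}
\end{theorem}

The bundle statement in (c) is an instance of Luna's slice theorem \cite{L73}. Note that $p(d)\ge1$ for admissible $d$, and that $p(d)=0$ for every other simple $d$.

\begin{lemma}\label{lem:cov}
Let $U$ be an irreducible $\GL(d)$-module of highest weight $\lambda$, and let $H_U(s)$ be the Hilbert series of $M_U:=(\C[\Rep(d)]\otimes U)^{\GL(d)}$.
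\begin{itemize}
\item[(a)] There is a constant $c$, independent of $U$, such that $0\le H_U(s)\le c(1+\|\lambda\|)^cH_d(s)$ for $0\le s<1$.
\item[(b)] If $d$ is admissible and $\C^\times$ acts trivially on $U$, then $H_U(s)/H_d(s)\to\dim U$ as $s\uparrow1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) It is enough to bound the number of homogeneous generators of the $R_d$-module $M_U$. Let $A$ be the quotient of $\C[\Rep(d)]$ by the ideal generated by the invariants of positive degree. By reductivity and the graded Nakayama lemma, the minimal number of generators is the multiplicity of $U^*$ in $A$. This is the dimension of a weight space of the algebra $A'\subseteq A$ of invariants of a maximal unipotent subgroup.

The algebra $A'$ is finitely generated \cite[Theorem 9.4]{G97}. It is graded by degree and weight, and has no nonzero element of weight $0$ and positive degree. As a module over itself, it has a finite filtration whose factors are shifts of graded quotient domains of $A'$. Choose nonzero homogeneous generators of positive degree for such a domain. No nonconstant monomial in them has weight $0$, so their weights lie in an open half-space. The number of monomials of weight $\nu$ is therefore bounded by a polynomial in $\|\nu\|$. This proves (a).

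(b) The limit is the rank of $M_U$ over the domain $R_d$. On the open set of Theorem \ref{thm:LP}(c), $M_U$ gives the sections of the associated vector bundle with fibre $U$. So the rank is $\dim U$.
\end{proof}

\section{Poles and toric arrangements}\label{sec:toric}

Fix $\tau\in(\Sone)^m$. As $s\uparrow1$, the integrand of $I_\psi(s\tau)$ becomes singular along the toric arrangement with equations $\tau_az_i=z_j$. Let $Q_\tau$ be the quiver on the vertex set $\Sone$ with an arrow $v\to\tau_av$ of \emph{type} $a$ for each $1\le a\le m$. Rotations are automorphisms of $Q_\tau$. A point $z\in\TT$ has the dimension vector $d_z(v):=\#\{i:z_i=v\}$. Put
\[
N(z):=\#\{(i,j):z_i=z_j\},\qquad B_a(z):=\#\{(i,j):\tau_az_i=z_j\}.
\]
Then
\begin{equation}\label{eq:p}
p(d_z)=1+B_1(z)+\dots+B_m(z)-N(z),\qquad N(z)\equiv n\pmod2 .
\end{equation}
Let $E_\tau:=\max_{z\in\TT}\dim R_{d_z}$, and let $Z_\tau\subseteq\TT/\Sone$ be the set of classes modulo scalars at which this maximum is attained. By Theorem \ref{thm:LP}, $E_\tau=0$ if $Q_\tau$ has no directed cycle of length at most $n$.

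We call $\tau$ \emph{generic for} $\beta\in\Z_{>0}^m$ if $\{\gamma\in\Z^m:\tau^\gamma=1\}=\Z\beta$. In that case the vector counting the steps of each type in a closed directed walk is a multiple of $\beta$, and the shortest directed cycles have length $|\beta|$. We are concerned with two situations.
\begin{itemize}
\item[(I)] $m\ge2$, and $\tau$ is generic for some $\beta\in\Z_{>0}^m$ with $|\beta|\le n$.
\item[(II)] $m\ge2$, and $\tau=(\zeta,\dots,\zeta)$ for a root of unity $\zeta$ of order at most $n$.
\end{itemize}

\begin{lemma}\label{lem:merge}
Assume {\rm(I)} or {\rm(II)}.
\begin{itemize}
\item[(a)] If $d$ is admissible and $d'$ is simple, then, after a rotation of $d'$, the vector $d+d'$ is admissible and $p(d+d')>p(d)+p(d')$.
\item[(b)] $E_\tau$ is the maximum of $p(d)$ over the admissible $d$ with $|d|=n$. The set $Z_\tau$ is finite, and consists of the $z$ for which $d_z$ is admissible and $p(d_z)=E_\tau$.
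\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $S:=\supp d$. We first find a vertex $v$ with $d^+(v)>d(v)$ and $d^-(v)>d(v)$. In case (II), $S$ is a coset of $\langle\zeta\rangle$, and any $v\in S$ with $d(v)$ minimal will do, since $m\ge2$.

In case (I) there is such a $v$ outside $S$. Suppose not. Then $u\in S$ and $\tau_a\tau_bu\in S$ imply $\tau_au\in S$. Thus a directed walk in $S$ stays in $S$ when two consecutive steps are exchanged. Take a closed walk in $S$ based at $u$, repeat it many times, and move all steps of type $1$ to the front. This shows that $\tau_1^ju\in S$ for all $j\ge0$. But $\tau_1$ has infinite order and $S$ is finite, a contradiction.

Rotate $d'$ so that $d'(v)>0$. The support of $d+d'$ is strongly connected. It is not a single oriented cycle: in case (I) its proper subset $S$ contains a cycle, and in case (II) the arrows are multiple. The inequalities required of $d+d'$ follow by addition if $d'$ is admissible, and from the choice of $v$ if $d'=\varepsilon_v$. Finally,
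\[
p(d+d')-p(d)-p(d')=-1+\sum_ud'(u)\big(d^+(u)+d^-(u)-2d(u)\big)\ge1,
\]
because all terms of the sum are nonnegative and the term $u=v$ is at least $2$.

(b) The indicator function of a shortest directed cycle is admissible. Adding vectors $\varepsilon_v$ by (a), we reach an admissible vector with $|d|=n$. So the maximum in (b) exists and is at least $1$.

If $d_z$ is admissible, then $\dim R_{d_z}=p(d_z)$. Otherwise Theorem \ref{thm:LP} gives a decomposition $d_z=d_1+\dots+d_l$ into $l\ge2$ simple vectors with $\dim R_{d_z}\le\sum_ip(d_i)$. If no $d_i$ is admissible, this sum is $0$. If some $d_i$ is admissible, repeated use of (a) gives an admissible $d$ with $|d|=n$ and $p(d)>\sum_ip(d_i)$. In either case $z\notin Z_\tau$. Finiteness follows because admissible vectors have connected support.
\end{proof}

The points of $Z_\tau$ are thus zero-dimensional layers of the arrangement in $\TT/\Sone$. For $y\in\Sone$ define the nonzero number
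\[
G_z(y):=\prod_{(i,j):\ yz_i\ne z_j}(1-yz_i/z_j).
\]
Pairing $(i,j)$ with $(j,i)$ shows that $G_z(1)>0$.

\begin{proposition}\label{prop:limit}
Let $\psi$ be smooth on $\TT$ and invariant under scalars. For every $\tau$ we have $I_\psi(s\tau)=O((1-s)^{-E_\tau})$ as $s\uparrow1$. Under {\rm(I)} or {\rm(II)},
\begin{equation}\label{eq:limit}
\lim_{s\uparrow1}(1-s)^{E_\tau}I_\psi(s\tau)=\sum_{z\in Z_\tau}\frac{w(z)\,\psi(z)}{G_z(\tau_1)\cdots G_z(\tau_m)},
\end{equation}
where $w(z):=h_{d_z}\,G_z(1)\prod_vd_z(v)!\,/\,n!>0$.
\end{proposition}
\begin{proof}
Fix $z\in\TT$ and let $d:=d_z$. Grouping the coordinates of $\C^n$ by the value of $z_i$ makes $\TT$ a maximal compact torus of $\GL(d)$. The Weyl group $W$ has order $\prod_vd(v)!$. Put
\[
K_z(s,x):=\frac{\prod_{i\ne j,\ z_i=z_j}(1-x_i/x_j)}{\prod_{(a,i,j):\ \tau_az_i=z_j}(1-sx_i/x_j)},\qquad
\Lambda_s(f):=\frac1{|W|\,H_d(s)}\int_\TT f(x)K_z(s,x)\,dx .
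\]
By Weyl's integration formula, $\Lambda_s$ sends the character of $U$ to $H_U(s)/H_d(s)$.

\begin{claim}\label{cl:local}
Let $f_s(x)$ be smooth on $[0,1]\times\TT$ and invariant under scalars. Then $\Lambda_s(f_s)$ is bounded for $0\le s<1$. If $d$ is admissible, it tends to $f_1(1,\dots,1)$ as $s\uparrow1$.
\end{claim}
\begin{proof}
Since $K_z$ is $W$-invariant, $\Lambda_s(x^\mu)=|W|^{-1}\Lambda_s(\sum_{\sigma\in W}x^{\sigma\mu})$ for $\mu\in\Z^n$. Multiply $\sum_\sigma x^{\sigma\mu}$ by the Weyl denominator and apply Weyl's character formula. This expresses it as a signed sum of at most $|W|$ irreducible characters, with highest weights of norm at most $\|\mu\|+O(1)$. By Lemma \ref{lem:cov}(a), $|\Lambda_s(x^\mu)|$ is bounded by a polynomial in $\|\mu\|$, uniformly in $s$. If $d$ is admissible and $\sum_i\mu_i=0$, then Lemma \ref{lem:cov}(b) shows that in the limit each of these characters is evaluated at the identity. Hence $\Lambda_s(x^\mu)\to1$.

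The Fourier expansion of $f_s$ involves only $\mu$ with $\sum_i\mu_i=0$. Its coefficients are continuous in $s$, and decrease faster than any power of $\|\mu\|$, uniformly in $s$. Both assertions follow by dominated convergence.
\end{proof}

Give each class $z\in\TT/\Sone$ an open neighbourhood on which every equation of the arrangement that fails at $z$ still fails. Under (I) or (II), require also that it contain no point of $Z_\tau\setminus\{z\}$. Take a finite subcover and a smooth partition of unity $(\chi_z)$ subordinate to it. Under (I) or (II), every $z\in Z_\tau$ then occurs as a centre, and $\chi_z(z)=1$.

Insert $\chi_z$ in Eq.~\eqref{eq:MW} and write the variable of integration as $zx$. The integrand becomes $f_s(x)K_z(s,x)$, where $f_s$ is as in Claim \ref{cl:local} and
\[
f_1(1,\dots,1)=\frac{\chi_z(z)\,\psi(z)\,G_z(1)}{G_z(\tau_1)\cdots G_z(\tau_m)}.
\]
This piece of $I_\psi(s\tau)$ equals $|W|\,H_d(s)\Lambda_s(f_s)/n!$. Sum over the centres and apply Claim \ref{cl:local}, Eq.~\eqref{eq:hd} and Lemma \ref{lem:merge}(b).
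\end{proof}

The positive weights $w(z)$ take the place of the unsigned M\"obius values in \cite{HTY21}. The next lemma controls the remaining factors.

\begin{lemma}\label{lem:phase}
Let $\tau_a=e^{\ii\theta}$ with $0<\theta<\pi$. Suppose that $\operatorname{Re}(z_i/z_j)\le\cos\theta$ whenever $z_i\ne z_j$. Then
\[
G_z(\tau_a)\in e^{\ii n^2\theta/2}\,(-\ii)^{N(z)+B_a(z)}\,\R_{>0}.
\]
\end{lemma}
\begin{proof}
Each of the $N(z)$ ordered pairs with $z_i=z_j$ gives the factor $-2\ii\sin(\theta/2)\,e^{\ii\theta/2}$. For the other pairs, take $(i,j)$ and $(j,i)$ together and put $y:=z_i/z_j$. There are $B_a(z)$ unordered pairs with $y=\tau_a^{\pm1}$, and each gives the single factor $1-\tau_a^2=-2\ii\sin\theta\,e^{\ii\theta}$. Each remaining unordered pair gives
\begin{equation}\label{eq:pair}
(1-\tau_ay)(1-\tau_a/y)=2e^{\ii\theta}(\cos\theta-\operatorname{Re}y),
\end{equation}
which lies in $e^{\ii\theta}\R_{>0}$. Now multiply.
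\end{proof}

\section{Proof of the first main result: the multigraded case}\label{sec:multi}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:multi}}]
Fix $\beta=r\alpha$ with $\alpha$ primitive. By symmetry we may assume $\supp\beta=\{1,\dots,m\}$, and we regard $\beta$ as a vector in $\Z_{>0}^m$. Let $X:=\{\tau\in(\Sone)^m:\Phi_\beta(\tau)=0\}$. Extending $\alpha$ to a basis of $\Z^m$ identifies $X$ with the product of the set of primitive $r$-th roots of unity and $(\Sone)^{m-1}$. The points generic for $\beta$ are the points of $X$ whose last $m-1$ coordinates are multiplicatively independent. They are dense in $X$, and so Zariski dense in $\{\Phi_\beta=0\}$.

For generic $\tau$, the connected components of $Q_\tau$ and of $Q_\beta$ are all isomorphic. Hence $E:=E_\tau$ depends only on $n$ and $\beta$. For generic $\tau$, and $u$ in the open unit polydisc of $\C^{k-m}$, we have
\[
P_{n,k}(s\tau,u)=I_{\psi_u}(s\tau),\qquad
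\psi_u(z):=\prod_{b=1}^{k-m}\prod_{i,j}(1-u_bz_i/z_j)^{-1}.
\]

\begin{claim}\label{cl:order}
The order of the pole of $P_{n,k}$ along $\Phi_\beta$ is at most $E$. It equals $E$ if and only if
\[
L(\tau,u):=\lim_{s\uparrow1}(1-s)^EP_{n,k}(s\tau,u)
\]
is nonzero at some such point $(\tau,u)$. The same statements hold for $P^{\mix}_{n,k}$.
\end{claim}
\begin{proof}
Write $P_{n,k}=F/\Phi_\beta^{\,\nu}$, where $\nu\in\Z$ and the numerator and denominator of $F$ are prime to $\Phi_\beta$. No $\Phi_{\beta'}$ with $\beta'\ne\beta$ vanishes at $(\tau,u)$. Indeed, if $\beta'$ involves a coordinate of $u$, then its monomial has modulus less than $1$. Otherwise vanishing forces $\beta'\in\Z\beta$, and then $\beta'=\beta$ because $\tau^\alpha$ has order $r$. So $F$ is regular at all these points. By Zariski density it is nonzero at some of them.

Since $\Phi_\beta(s\tau)$ has a simple zero at $s=1$, the claim follows from the first part of Proposition \ref{prop:limit}. For the mixed series, replace $\psi_u$ by $|\tr z|^2\psi_u$.
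\end{proof}

If $|\beta|>n$, then $E=0$ and there is no pole. If $m=1$, then $Q_\tau$ is a disjoint union of oriented $r$-cycles, and Theorem \ref{thm:LP} gives $E\le\lfloor n/r\rfloor$. This order is attained, because $P_{n,k}(t_1,0,\dots,0)=\prod_{i=1}^n(1-t_1^i)^{-1}$.

From now on let $m\ge2$ and $|\beta|\le n$. Then $E=E_n(\beta)$ by Lemma \ref{lem:merge}(b), so $D_{n,k}$ is a denominator of both series. It remains to find a point with $L(\tau,u)\ne0$ in the two cases of the theorem.

\smallskip
Case (a): $k\ge2m-1$. Choose $\tau'=(1,\tau_2',\dots,\tau_m')$ with $(\tau_2',\dots,\tau_m')$ generic for $(\beta_2,\dots,\beta_m)$. The relations of $\tau'$ form the lattice $\Z\mathbf e_1+\Z\beta$. In particular $(\tau')^\alpha$ has order $r$, so $\tau'\in X$. Take $\tau$ generic for $\beta$ and close to $\tau'$. After conjugating both points if necessary, $\tau_1=e^{\ii\theta}$ with $\theta>0$ small.

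Let $z\in Z_\tau$. As $d_z$ has connected support, each ratio $z_i/z_j$ is $\tau^\gamma$ for some $\gamma$ in the finite set $\{\gamma\in\Z^m:\sum_a|\gamma_a|<n\}$. If $\gamma\notin\Z\mathbf e_1+\Z\beta$, then $\tau^\gamma$ stays away from $1$ as $\tau\to\tau'$. Otherwise $\tau^\gamma=e^{\ii l\theta}$ for a bounded integer $l$. So, for $\tau$ close enough to $\tau'$, Lemma \ref{lem:phase} applies with $a=1$ to every $z\in Z_\tau$. Fix such a $\tau$.

Since $k-m\ge m-1$, we may take
\[
u(\rho):=(\rho\bar\tau_2,\dots,\rho\bar\tau_m,0,\dots,0),\qquad0<\rho<1 .
\]
Exchanging $i$ and $j$ in the product, we see that as $\rho\uparrow1$,
\[
\prod_{i,j}(1-\rho\bar\tau_az_i/z_j)=(1-\rho)^{B_a(z)}\big(\overline{G_z(\tau_a)}+o(1)\big).
\]
Let $B^*$ be the maximum of $B_2(z)+\dots+B_m(z)$ on $Z_\tau$, and let $Z^*$ be the set where it is attained. By Eq.~\eqref{eq:limit},
\begin{equation}\label{eq:double}
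\lim_{\rho\uparrow1}(1-\rho)^{B^*}L(\tau,u(\rho))=\sum_{z\in Z^*}\frac{w(z)}{G_z(\tau_1)\prod_{a=2}^m|G_z(\tau_a)|^2}.
\end{equation}
For $z\in Z^*$, Eq.~\eqref{eq:p} gives
\[
N(z)+B_1(z)=2N(z)+E-1-B^*\equiv2n+E-1-B^*\pmod4 .
\]
By Lemma \ref{lem:phase}, all terms on the right of Eq.~\eqref{eq:double} have the same argument. Their sum is therefore nonzero, and $L(\tau,u(\rho))\ne0$ for $\rho$ near $1$.

\smallskip
Case (b): $|\beta|=n$. The admissible vectors with $|d|=n$ are the indicator functions of the directed $n$-cycles. Such a cycle has $\beta_a$ arrows of type $a$. It has no chord, since a chord would create a shorter cycle, so $E=1$.

The point $(e^{2\pi\ii/n},\dots,e^{2\pi\ii/n})$ lies in $X$. Take a generic $\tau$ close to it, take $u=0$, and let $z\in Z_\tau$. The ratios $z_i/z_j$ for which $i=j$, or $z_i$ and $z_j$ are neighbours on the cycle, form a multiset independent of $z$. Every other ratio is close to $e^{2\pi\ii l/n}$ for some $2\le l\le n-2$, so its real part is less than $\operatorname{Re}\tau_a$. By Eq.~\eqref{eq:pair}, the argument of $G_z(\tau_a)$ is independent of $z$, for each $a$. Hence $L(\tau,0)\ne0$ by Eq.~\eqref{eq:limit}.

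\smallskip
Finally, suppose $k\ge2n-3$. If $|\beta|<n$, then $m\le n-1$ and so $k\ge2m-1$. Thus every factor of $D_{n,k}$ is covered.
\end{proof}

\begin{example}\label{ex:four}
Let $n=4$, the size for which minimality was left open in \cite{BS99}. We have just seen that $E_4(\beta)=1$ when $|\beta|=4$.

For $\beta=(1,1)$ the quiver is a line with arrows in both directions. The admissible vectors with $|d|=4$ are $(1,1,1,1)$ and $(1,2,1)$, so $E_4(\beta)=3$. For $\beta=(2,1)$ or $(1,1,1)$, an admissible vector with $|d|=4$ is the indicator function of a directed triangle and one more vertex, joined to it by two arrows. So $E_4(\beta)=2$. Thus
\[
D_{4,k}=\pm\prod_a\prod_{i=1}^4(1-t_a^i)\prod_{|\beta|=2,3}(1-t^\beta)^2\prod_{|\beta|=4}(1-t^\beta),
\]
where $\beta$ runs over vectors with at least two nonzero entries.

This is the least denominator of $P_{4,k}$ for every $k\ge2$. For $k=2$ see \cite[Theorem 2.2]{Dj07}. For $k\ge3$, the only case not covered by Theorem \ref{thm:multi} is $\beta=(1,1,1)$ with $k=3,4$. Here the admissible supports are, up to rotation, the three rhombi $\{1,\tau_a,\tau_b,\tau_a\tau_b\}$ with $a<b$. So $L(\tau,0)$ is a sum of three rational functions on the torus $\tau_1\tau_2\tau_3=1$. Exactly one of them, that of $(a,b)=(1,2)$, has a pole along $\tau_1^2=\tau_2$. Hence the sum is not identically zero.
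\end{example}

\section{Proof of the second main result: the one-variable case}\label{sec:one}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:one}}]
Both series have rational coefficients, and their poles are roots of unity. The order of the pole is therefore the same at all primitive $r$-th roots of unity, and we may choose $\zeta=e^{\ii\theta}$ with $\theta=2\pi/r$. Let $m=k$ and $\tau=(\zeta,\dots,\zeta)$.

If $r>n$, then $E_\tau=0$. If $r\le n$, an admissible vector is supported on a full coset of $\langle\zeta\rangle$. Up to rotation, the admissible vectors with $|d|=n$ are exactly those in Eq.~\eqref{eq:er}, where $d_j=d(\zeta^j)$. Hence $E_\tau=e_r$ by Lemma \ref{lem:merge}(b), and $Z_\tau$ consists of $r$-torsion points. Proposition \ref{prop:limit} gives the first assertion, together with
\begin{equation}\label{eq:one}
\lim_{s\uparrow1}(1-s)^{e_r}P_{n,k}(s\zeta)=\sum_{z\in Z_\tau}\frac{w(z)}{G_z(\zeta)^k}.
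\end{equation}

If $r\le2$, each $G_z(\zeta)$ is a power of $2$, and the sum is positive. Let $r\ge3$. Every $r$-th root of unity other than $1$ has real part at most $\cos\theta$, so Lemma \ref{lem:phase} applies. Write $N=N(d_z)$ and $B=B(d_z)$. The term of $z$ in Eq.~\eqref{eq:one} lies in
\[
e^{-\ii kn^2\theta/2}\;\ii^{\,k(N+B)}\;\R_{>0}.
\]
On $Z_\tau$ we have $kB-N=e_r-1$, and hence
\begin{equation}\label{eq:mod4}
k(N+B)=e_r-1+(k+1)N .
\end{equation}
It suffices to show that this number is constant modulo $4$ on $Z_\tau$. If $4\mid k$, this is clear from the left side. If $k$ is odd, it is clear from the right side, since $N\equiv n\pmod2$. If $k\ge n^2$, then $N$ itself is constant, because $N\equiv1-e_r\pmod k$ and $1\le N\le n^2$. In each case all terms of Eq.~\eqref{eq:one} have the same argument, so the pole has order exactly $e_r$.
\end{proof}

\begin{remark}\label{rem:criterion}
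Let $k\ge2$ be arbitrary, and suppose that all maximizers $d$ in Eq.~\eqref{eq:er} have the same value $N(d)$. Then Eq.~\eqref{eq:mod4} again shows that $P_{n,k}(t)$ has a pole of order exactly $e_r$ at $\zeta$. For $P^{\mix}_{n,k}(t)$, each term of Eq.~\eqref{eq:one} is multiplied by $|\sum_jd_j\zeta^j|^2\ge0$. So the mixed series also has a pole of order $e_r$, provided in addition that $\sum_jd_j\zeta^j\ne0$ for some maximizer.
\end{remark}

\section{Berele's conjectures and further consequences}\label{sec:conj}

The case $k=2$ requires the following inequality.

\begin{lemma}\label{lem:six}
Let $x$ be a nonnegative real vector indexed by $\Z/r\Z$ with $r\ge7$, or by $\Z$ with finite support. Then $2B(x)-N(x)\le|x|^2/6$. If $x$ is integral and $|x|=6$, equality holds exactly when the nonzero entries of $x$ are consecutive and equal to $1,2,2,1$.
\end{lemma}
\begin{proof}
The case of $\Z$ follows from that of large $r$. Put $g_j:=x_{j-1}-x_j+x_{j+1}$, so that $2B(x)-N(x)=\sum_jx_jg_j$ and $g_j+g_{j+1}=x_{j-1}+x_{j+2}$. Let $x$ maximize the form for a given $|x|>0$. By the Lagrange condition, $g_j$ has a constant value $\lambda$ on the support, and the maximum is $\lambda|x|$.

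Take a maximal run of consecutive indices in the support. If its length is $1$ or $2$, then $\lambda\le0$. If its length is $3$, its entries are $2\lambda,3\lambda,2\lambda$, so $7\lambda\le|x|$. If it contains four indices, say $1,2,3,4$, then
\[
6\lambda=g_1+2g_2+2g_3+g_4=x_0+\dots+x_5\le|x| .
\]
This proves the inequality.

Suppose that equality holds with $x$ integral and $|x|=6$. Then $\lambda=1$ and we are in the last case. Some entry vanishes since $r\ge7$, so we may assume that the run starts at $1$, with $x_0=0$. From $x_0+x_3=x_1+x_4=2$ and $g_1=1$ we get $(x_1,\dots,x_4)=(1,2,2,1)$. This vector does give equality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:berele}}]
Write $n=ar+b$ with $0\le b<r$. Let $d^\circ$ have $b$ consecutive entries $a+1$ and all other entries $a$. It satisfies the constraints in Eq.~\eqref{eq:er}. We have $N(d^\circ)=a^2r+2ab+b$, while $B(d^\circ)$ equals $N(d^\circ)$ if $b=0$ and $N(d^\circ)-1$ otherwise. The expression in parentheses in Eq.~\eqref{eq:berele} equals $N(d^\circ)-1$. Therefore
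\[
b_r=1+kB(d^\circ)-N(d^\circ).
\]
For any $d$ in Eq.~\eqref{eq:er}, put $x_j:=d_j-1$ and $l:=|x|=n-r$. Then
\[
B(d)=r+2l+B(x),\qquad N(d)=r+2l+N(x).
\]
If $l<r$, the support of $x$ is a union of paths, hence bipartite, and so $B(x)\le\lfloor l^2/4\rfloor$.

\smallskip
Case (a): $n\le8$. Then $r\le4$, or else $r\ge5$ and $l\le3$. The vector $d^\circ$ minimizes $N$, and we check that it also maximizes $B$. For $r=1,2,3$ we have $B=n^2$, $B=n^2-N$ and $B=(n^2-N)/2$ respectively. For $r=4$ we have $B=(d_0+d_2)(d_1+d_3)\le\lfloor n^2/4\rfloor$, with equality at $d^\circ$. For $r\ge5$ and $l\le3$, the bound $\lfloor l^2/4\rfloor$ is attained by $l$ consecutive ones.

Hence $e_r=b_r$, and every maximizer has $N(d)=N(d^\circ)$. By Remark \ref{rem:criterion}, the pole has order $b_r$. As there is no pole for $r>n$, Conjecture 1 holds.

\smallskip
Case (b): $n\ge9$ and $k\ge3$. Take $r=n-4\ge5$, so $l=4$ and $B(x)\le4$. If $B(x)\le3$, then $kB(x)-N(x)\le3k-4$, which is the value for $d^\circ$. If $B(x)=4$, then some entry of $x$ exceeds $1$. In that case $N(x)\ge6$, with equality only for the consecutive entries $1,2,1$. The resulting value $4k-6$ exceeds $3k-4$.

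So $d=(2,3,2,1,\dots,1)$, which satisfies the constraints, is the only maximizer up to rotation. Moreover $\sum_jd_j\zeta^j=(1+\zeta)^2\ne0$. By Remark \ref{rem:criterion}, both series have a pole of order $b_r+k-2$ at $\zeta$. Both conjectures predict $b_r$.

\smallskip
Case (c): $n\ge13$ and $k=2$. Take $r=n-6\ge7$. By Lemma \ref{lem:six}, the only maximizer up to rotation is $d=(2,3,3,2,1,\dots,1)$. It has $2B(x)-N(x)=6$, whereas $d^\circ$ gives $4$. Moreover $\sum_jd_j\zeta^j=(1+\zeta)(1+\zeta+\zeta^2)\ne0$. So both series have a pole of order $b_r+2$ at $\zeta$, and both conjectures again predict $b_r$.
\end{proof}

For instance, for three $9\times9$ matrices the exponent of $\Phi_5$ is $33$, while the conjectured exponent is $32$.

We turn to two features of Djokovi\'c's tables for $k=2$ and $n\le6$ \cite[\S2 and \S3]{Dj07}. There the pure and mixed bigraded series have the same exponent for each factor involving both variables, and all least denominators are products of binomials.

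\begin{example}\label{ex:twelve}
Let $k=2$. For $\beta=(1,1)$ the quiver has vertex set $\Z$, and $p(d)=1+2B(d)-N(d)$. Lemma \ref{lem:six} gives $E_6(\beta)=7$, attained at $(1,2,2,1)$. This accounts for the extra factor $1-t_1t_2$ that first appears at $n=6$ in \cite[Theorem 2.2]{Dj07}.

Now let $n=12$ and $\beta=(2,2)$. The map $(v_1,v_2)\mapsto v_1-v_2$ divides the vertices into rows $\{v,v+(1,1)\}$. Any two vertices in adjacent rows are joined by exactly one arrow. If $x$ is the vector of row sums of $d$, then
\[
p(d)=1+B(x)-\sum_vd(v)^2\le1+\tfrac12\big(2B(x)-N(x)\big)\le13 .
\]
By Lemma \ref{lem:six} applied to $x/2$, equality holds only when $d$ is constant on rows, with values $1,2,2,1$ on four consecutive rows. This vector is admissible.

All terms of Eq.~\eqref{eq:limit} with $\psi=1$ are thus equal, and $1+t_1t_2$ has exponent $13$ in the least denominator of $P_{12,2}$. But $\tau_1\tau_2=-1$ gives $\tr z=0$ on $Z_\tau$. By Claim \ref{cl:order}, the exponent for $P^{\mix}_{12,2}$ is at most $12$. So the first feature fails at $n=12$.
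\end{example}

\begin{corollary}\label{cor:binomial}
There is an $n_0$ such that for $n\ge n_0$ the least denominator of $P_{n,k}$ is not a product of binomials $1-t^\gamma$. This holds in the multigraded case for all $k\ge3$, and in the one-variable case for all $k\not\equiv2\pmod4$.
\end{corollary}
\begin{proof}
Let $n$ be large, and let $M$ be the power of $2$ with $n/84<M\le n/42$. Let $\mathcal P$ be the set of primes $r$ with $\sqrt n<r\le n/24$. For $q>\sqrt n$, let $(y_j)_{j\in\Z/q\Z}$ be the cyclic sequence
\[
2,\ 3,\ 4,\ 6,\ 8,\ \dots,\ \tfrac34M,\ M,\ \tfrac34M,\ \dots,\ 4,\ 3,\ 2,\ 2,\ \dots,\ 2 .
\]
It satisfies $y_j\le\frac32y_{j\pm1}$ and $\sum_jy_j\le2q+7M$.

In the multigraded case, let $\beta=(r,r,0,\dots,0)$ with $r\in\mathcal P$, and take $q=2r$. A component of $Q_\beta$ has vertices $(j,i)\in\Z/2r\Z\times\Z$ with $j\equiv i\pmod2$, and arrows $(j,i)\to(j+1,i\pm1)$. Put $d(j,i):=y_jx_i$, where $(x_0,\dots,x_3)=(1,2,2,1)$ and $x_i=0$ otherwise. Since $x_{i-1}+x_{i+1}\ge\frac32x_i$, the vector $d$ is admissible. Also $|d|=3\sum_jy_j\le12r+21M\le n$.

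All terms in the sum defining $p(d)$ are nonnegative. The vertex with $y_j=M$ and $x_i=1$ contributes at least $M^2/3$. By Lemma \ref{lem:merge}(a), $E_n(\beta)\ge M^2/3$. Since $k\ge3$, Theorem \ref{thm:multi} shows that $\Phi_r(t_1t_2)$ has exponent $E_n(\beta)$ in the least denominator.

Suppose that the least denominator is a product of binomials. A binomial divisible by $\Phi_r(t_1t_2)$ has the form $1-(t_1t_2)^l$ with $r\mid l$, and $l\le n$ by Theorem \ref{thm:multi}. It therefore serves at most one prime of $\mathcal P$, and it is divisible by $1-t_1t_2$. Hence
\[
\#\mathcal P\cdot M^2/3\le E_n\big((1,1,0,\dots,0)\big)\le1+n^2/6,
\]
where the last step uses Lemma \ref{lem:six}. This is impossible for large $n$, because $\#\mathcal P\to\infty$.

In the one-variable case take $q=r$ and $d=y$. In the same way, $e_r\ge(\frac23k-1)M^2\ge kM^2/6$ for $r\in\mathcal P$. By Theorem \ref{thm:one}, a product of binomials would force $\#\mathcal P\cdot kM^2/6\le e_1\le kn^2$, which is again impossible for large $n$.
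\end{proof}

\begin{thebibliography}{HTY21}

\bibitem[B22]{B22} A.~Berele, \emph{Denominators for one variable Poincar\'e series of generic matrices}, arXiv:2208.06392 (2022).

\bibitem[BS99]{BS99} A.~Berele and J.~R.~Stembridge, \emph{Denominators for the Poincar\'e series of invariants of small matrices}, Israel J. Math. \textbf{114} (1999), 157--175.

\bibitem[D05]{D05} H.~Derksen, \emph{Universal denominators of Hilbert series}, J. Algebra \textbf{285} (2005), 586--607. For the description of torus fixed loci in quiver moduli by covering quivers such as $Q_\beta$, see M.~Reineke, \emph{Localization in quiver moduli}, J. Reine Angew. Math. \textbf{631} (2009), 59--83.

\bibitem[Dj07]{Dj07} D.~\v Z.~Djokovi\'c, \emph{Poincar\'e series of some pure and mixed trace algebras of two generic matrices}, J. Algebra \textbf{309} (2007), 654--671. Numbering follows arXiv:math/0609262.

\bibitem[F84]{F84} E.~Formanek, \emph{Invariants and the ring of generic matrices}, J. Algebra \textbf{89} (1984), 178--223.

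\bibitem[G97]{G97} F.~D.~Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[HTY21]{HTY21} A.~Higashitani, T.~N.~Tran and M.~Yoshinaga, \emph{Period collapse in characteristic quasi-polynomials of hyperplane arrangements}, arXiv:2105.02367 (2021).

\bibitem[KW20]{KW20} A.~T.~Kristensson and M.~Wilhelm, \emph{From Hagedorn to Lee-Yang: partition functions of $\mathcal N=4$ SYM theory at finite $N$}, J. High Energy Phys. (2020), no.~10, 006.

\bibitem[LP90]{LP90} L.~Le Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990), 585--598.

\bibitem[L73]{L73} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33} (1973), 81--105.

\bibitem[P76]{P76} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

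\bibitem[T86]{T86} Y.~Teranishi, \emph{The ring of invariants of matrices}, Nagoya Math. J. \textbf{104} (1986), 149--161.

\bibitem[V91]{V91} M.~Van den Bergh, \emph{Explicit rational forms for the Poincar\'e series of the trace rings of generic matrices}, Israel J. Math. \textbf{73} (1991), 17--31.

\end{thebibliography}

\end{document}
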